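\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\sgrd}{\mathcal{G}^r_d}
\newcommand{\grd}{\mathfrak{g}^r_d}
\newcommand{\eps}{\epsilon}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\title[Syzygies of special linear series]
{Syzygies of general curves with special linear series and a
deformation of cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
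Let $L$ be a general $\grd$ on a general curve, with $h^1(L)=s\ge2$ and
Brill--Noether number $0\le\rho\le r-p-2$. We prove that $L$ has
property $(N_p)$ once $r$ exceeds $(s+2)p$ by an explicit constant
depending on $s$. For $\rho=0$, Farkas has conjectured this with $s+1$
in place of $s+2$; we do not prove the conjecture itself. At the other
end of the range of $\rho$, our bound is asymptotically optimal up to the
factor $1-(s+2)^{-2}$. We also compute exactly by how much the conjecture
fails on general cuspidal rational curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The equations of a curve in projective space are a rich source of
effective divisors on the moduli space $\Mgb$. The first counterexample to
the slope conjecture \cite{FP} is a locus of curves lying on an unexpected
quadric. Farkas \cite{F1}, \cite{F2} and Khosla \cite{Kh} placed it in a
two-parameter family of \emph{syzygy loci} and computed their virtual
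slopes. Much more is now known about slopes: Bakker and Grushevsky
\cite{BG} have shown that the least slope has order $(\log g)^{-2}$, and
Farkas \cite{F3} has found new divisors of small slope using bundles of
rank two. These results leave open the question underlying the syzygy
loci: what are the syzygies of a general curve embedded by a special
linear series?

Write $s=g-d+r$, so that a complete $\grd$ has $h^1=s$ and
\[
  \rho=g-s(r+1)=d-(s+1)r .
\]
(The parameter called $s$ in \cite{Kh} is our $s-1$.) When $\rho=0$, a
dimension count shows that property $(N_p)$ requires
\begin{equation}\label{eq:farkas}
  r+2\ge(s+1)(p+2).
\end{equation}
Farkas conjectured that the general curve satisfies $(N_p)$ when equality
holds. This is the statement that the syzygy loci are divisors.

For $s=1$ this is the generic case of Green's conjecture, proved by Voisin
\cite{V1}, \cite{V2}, with later proofs in \cite{AFPRW}, \cite{Ke} and
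\cite{R}. For $s\ge2$ it was proved for $p=0$ in \cite{F2} (see also
\cite{Kh} and \cite{L}), and for $s=2$, $p\le2$ in \cite{F1}. The results
on the secant conjecture \cite{FK} concern line bundles of larger degree.
We know of no result in the literature that gives $(N_p)$ for unbounded $p$
when $\rho=0$ and $s\ge2$. One reason is that sections of K3 surfaces, on
which the case $s=1$ rests, can fail even $(N_0)$ when $s\ge2$. For $s=2$
this goes back to Voisin \cite{V0}.

In this paper we prove $(N_p)$ for
\[
  r\ge (s+2)p+O_s(1),
\]
both when $\rho=0$ and for all $\rho\le r-p-2$. For example, let $A$ be a
pencil of minimal degree on a general curve of even genus $g$. Then
$K_C\otimes A^{-1}$ satisfies $(N_p)$ for $g\ge8p+16$, while the conjecture
predicts this for $g\ge6p+10$. So we fall short of the conjecture, by a
factor $(s+1)/(s+2)$ which tends to $1$ with $s$.

The proof starts from rational curves with $g$ cusps, as in \cite{EH1}. We
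show that in the whole range \eqref{eq:farkas}, every unexpected syzygy of
a general such curve comes from an exterior power of its Abel--Jacobi map,
which is a rational function. When cusps are opened into nodes, the
Abel--Jacobi map acquires logarithms, and we show that these destroy all
the unexpected syzygies. Both steps rest on one statement about the
osculating flag of the rational normal curve, Lemma~\ref{lem:horizontal}.
For tangent lines, it is a form of the theorem of Aprodu, Farkas, Papadima,
Raicu and Weyman \cite{AFPRW}. We take the use of Hermite reciprocity from
them, and the vector bundle in our proof generalizes the Tango bundle,
whose role in Green's conjecture is explained in \cite{R}.

Section~\ref{sec:statement} states the results, and Section~\ref{sec:app}
applies them to Betti numbers, the Green--Lazarsfeld index and the syzygy
loci. Section~\ref{sec:families} describes the special curves, states five
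lemmas and deduces the theorems from them. The lemmas are proved in
Section~\ref{sec:proofs}. We work over $\C$.

\section{Statement of Theorems}\label{sec:statement}

\subsection{Koszul Cohomology and Differentials}

Let $C$ be an integral projective Gorenstein curve with dualizing sheaf
$\omega$, and let $L$ be a globally generated line bundle. Put $V=H^0(L)$,
$\dim V=r+1$ and $s=h^1(L)$. Let $M$ be the kernel of $V\otimes\oh\to L$,
and let $x\in V^\vee\otimes H^0(L)$ be the tautological section. The
\emph{Petri map} is the multiplication map
$V\otimes H^0(\omega L^{-1})\to H^0(\omega)$.

\begin{defn}[\cite{G}]
The pair $(C,L)$ satisfies $(N_p)$ if the Koszul groups $K_{p',q}(C,L)$
vanish for all $p'\le p$ and $q\ge2$.
\end{defn}

\begin{defn}
Let $D=q_1+\dots+q_\rho$ be a sum of distinct smooth points, and let
$\Omega(D)\subset H^0(\omega(2D))$ be the space of forms with no residue at
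any $q_i$. We set
\[
  Z_b(C,L,D)=\bigl\{\eta\in\Ext^bV^\vee\otimes\Omega(D):\
  x\wedge\eta=0\bigr\},
\]
and omit $D$ when it is empty.
\end{defn}

The following is a form of Green's duality theorem \cite{G}.

\begin{prop}\label{prop:dual}
Suppose that the Petri map is injective and $0\le p\le r-2$. Then
$H^1(\Ext^pM\otimes L^2)=0$, $K_{p,q}(C,L)=0$ for $q\ge3$, and
\[
  \dim K_{p,2}(C,L)=\dim Z_{p+2}(C,L)-s\binom{r+1}{p+1}.
\]
\end{prop}

\begin{proof}
The kernel of wedging with $x$ on $\Ext^{a+1}V^\vee\otimes\oh$ is
$\Ext^aM^\vee\otimes L^{-1}$. By Serre duality,
\[
  H^1(\Ext^aM\otimes L^q)^\vee=
  \bigl\{\eta\in\Ext^{a+1}V^\vee\otimes H^0(\omega L^{1-q}):\
  x\wedge\eta=0\bigr\}.
\]
For $a+1\le r$ the natural map
$\Ext^{a+1}V^\vee\to\Ext^{a+2}V^\vee\otimes V$ is injective. Since the
Petri map is injective too, the space above vanishes for $q=2$ and
$a\le r-1$. Multiplying by a section of $L^{q-2}$, we see that it also
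vanishes for $q>2$. Now
\[
  K_{p,q}(C,L)=\ker\bigl(H^1(\Ext^{p+1}M\otimes L^{q-1})\to
  \Ext^{p+1}V\otimes H^1(L^{q-1})\bigr).
\]
This is zero for $q\ge3$. For $q=2$ it is dual to the cokernel of the
injection
$x\wedge{}\colon\Ext^{p+1}V^\vee\otimes H^0(\omega L^{-1})\to Z_{p+2}(C,L)$.
\end{proof}

\subsection{Two Theorems on Syzygies}

For $\rho\ge0$, exactly one component of the space $\sgrd$ of curves with
linear series dominates $\Mg$. This follows from \cite{FL} and \cite{Gi}
when $\rho>0$, and from \cite{EH3} when $\rho=0$. By a \emph{general pair}
$(C,L)$ we mean a general point of this component. For $r,s\ge1$ the series
is then complete and base-point free, and its Petri map is injective. When
$\rho=0$, a property of the general pair holds for every $\grd$ on a
general curve.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $s=g-d+r\ge2$ and $p\ge0$, and put $c=\max\{2,\binom s2\}$. If
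\[
  r+1\ge(s+2)(p+c)\qquad\text{and}\qquad 0\le\rho\le r-p-2,
\]
then the general pair $(C,L)$ satisfies $(N_p)$.
\end{thm}

\begin{thm}\label{thm:cusp}
Let $s\ge1$, $g=s(r+1)$ and $d=(s+1)r$. Let $(C_0,L_0)$ be a general
$g$-cuspidal rational curve with a $\grd$, as constructed in
Section~\ref{sec:defs}. For every $p\ge0$ satisfying \eqref{eq:farkas},
\[
  \dim K_{p,2}(C_0,L_0)=\sum_{a\ge2}\binom sa\binom{r+1}{p+2-a}.
\]
\end{thm}

For $s=1$ the sum is zero, and we recover $(N_p)$ for the general canonical
curve of genus $g\ge2p+3$.

\section{Applications}\label{sec:app}

\subsection{Betti Numbers}

For any $p$ there is an exact sequence
\begin{equation}\label{eq:four}
  0\to K_{p+1,1}(C,L)\to\frac{\Ext^{p+1}V\otimes V}{\Ext^{p+2}V}
  \to H^0(\Ext^pM\otimes L^2)\to K_{p,2}(C,L)\to0.
\end{equation}
The second term has dimension $(p+1)\binom{r+2}{p+2}$. The dimension of the
third is given by Proposition~\ref{prop:dual} and Riemann--Roch. For a
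general pair and $p\le r-2$ we obtain
\begin{equation}\label{eq:euler}
  \dim K_{p+1,1}-\dim K_{p,2}
  =(r-p)\binom rp\Bigl(\frac{r+1}{p+2}+\frac{s}{r-p}-\frac dr\Bigr).
\end{equation}
Under the hypotheses of Theorem~\ref{thm:main}, the right side is therefore
the Betti number $\dim K_{p+1,1}(C,L)$.

\subsection{The Green--Lazarsfeld Index}

Let $\operatorname{ind}(C,L)$ be the largest $p$ for which $(N_p)$ holds.

\begin{cor}
Let $s\ge2$, $r+1\ge(s+2)c$ and $0\le\rho<\frac{s+1}{s+2}\,r$. For the
general pair,
\[
  \Bigl\lfloor\frac{r+1}{s+2}\Bigr\rfloor-c
  \ \le\ \operatorname{ind}(C,L)\ \le\ \frac{r(r+1)}{d-2s}-2 .
\]
\end{cor}

\begin{proof}
If $p$ is the left side, then $r-p-2\ge((s+1)r-1)/(s+2)\ge\rho$, so
Theorem~\ref{thm:main} applies. For the upper bound, let $p$ be the smaller
of $\operatorname{ind}(C,L)$ and $\lfloor r/2\rfloor$. Then
\eqref{eq:euler} is non-negative and $s/(r-p)\le 2s/r$, so
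$p+2\le r(r+1)/(d-2s)$. As $d-2s\ge2r$, this forces $p<\lfloor r/2\rfloor$,
and hence $p=\operatorname{ind}(C,L)$.
\end{proof}

Fix $s$ and let $r\to\infty$. The ratio of the two bounds tends to
$(s+1)/(s+2)$ when $\rho=0$, and to $1-(s+2)^{-2}$ when $\rho$ is at the
top of its range.

\subsection{Syzygy Loci}

Let $\rho=0$ and $r+2=(s+1)(i+2)$. For $p=i$, the middle map in
\eqref{eq:four} is a map between spaces of the same dimension
$(i+1)\binom{r+2}{i+2}$. Its degeneracy locus is the syzygy locus of
\cite{F2} and \cite{Kh}, and the conjecture says that it is generically an
isomorphism.

\begin{cor}
For every $s$ and $i$, the generic corank of this map is less than
$1/(i+1)$ times the dimension of its source.
\end{cor}

\begin{proof}
By Remark~\ref{rmk:deform} and semicontinuity, the generic corank is at
most the sum in Theorem~\ref{thm:cusp}. We have
$\binom{r+1}{i+2-a}\le s^{-a}\binom{r+1}{i+2}$ and
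$\sum_{a\ge2}\binom sa s^{-a}<1$. So the sum is less than
$\binom{r+2}{i+2}$.
\end{proof}

\section{Special Families of Curves}\label{sec:families}

We first describe linear series on cuspidal curves by means of the rational
normal curve, and then open some of the cusps. Throughout, $b=p+2$.

\subsection{Definitions of Families}\label{sec:defs}

Let $A_N$ be the space of polynomials in $z$ of degree at most $N$, viewed
also as binary forms. Let $U=A_N^\vee$, and let $\nu(t)\in U$ be evaluation
at $t$.

\begin{defn}
Let $O_m\subset U\otimes\oh_{\Proj^1}$ be the osculating subbundle of rank
$m$, spanned at finite $t$ by $\nu(t),\dots,\nu^{(m-1)}(t)$. Put
$\sE_m=\Ext^b(U/O_m)$. Differentiation carries $O_m$ into $O_{m+1}$, so it
induces
\[
  \nabla\colon\sE_m\to\sE_{m+1}\otimes\omega_{\Proj^1}.
\]
A section of $\sE_m$ is \emph{horizontal} if it is killed by $\nabla$.
\end{defn}

The annihilator of $O_m(t)$ is $(z-t)^mA_{N-m}$. Therefore
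\begin{equation}\label{eq:split}
  U/O_m\cong A_{N-m}^\vee\otimes\oh_{\Proj^1}(m).
\end{equation}

\begin{defn}
Let $N=r+s$, $g_0=s(r+1)$ and $d_0=(s+1)r$. Let $W\subset A_N$ be a
subspace with basis $w_1,\dots,w_s$, and put $V=A_N/W$, so that
$V^\vee=W^\perp\subset U$. Writing $\Wr$ for the Wronskian, define
$\Delta=\Wr(w_1,\dots,w_s)$, and define $x(t)\in V^\vee$ and
$\kappa(t)\in W$ by
\[
  x(t)(f)=\Wr(w_1,\dots,w_s,f)(t),\qquad
  \kappa(t)=\sum_a(-1)^{s-a}\Wr(w_1,\dots,\widehat{w_a},\dots,w_s)(t)\,w_a .
\]
Where $\Delta(t)\ne0$, let $\pi(t)\colon U\to V^\vee$ be the projection
along $O_s(t)$.
\end{defn}

We regard $V^\vee\otimes W$ as a subspace of
$\operatorname{Hom}(U,V^\vee)$.

\begin{lemma}\label{lem:cusp}
Let $W$ be general.
\begin{enumerate}
\item The polynomial $\Delta$ has $g_0$ simple roots $t_1,\dots,t_{g_0}$,
and at each of them $W$ has vanishing sequence $(0,\dots,s-2,s)$.
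\item The function $\pi$ is regular on $\Proj^1$ away from the $t_l$, and
$d\pi=-x\otimes\kappa\,dt/\Delta^2$.
\item The maps $x$ and $\kappa$ descend to the rational curve $C_0$ with
ordinary cusps at the $t_l$. They define a globally generated line bundle
$L_0$ of degree $d_0$ with $H^0(L_0)=V$ and
$H^0(\omega L_0^{-1})=W^\vee$. Its Petri map is an isomorphism.
\end{enumerate}
\end{lemma}

Thus $\pi$ is the Abel--Jacobi map of $C_0$. When $s\ge2$, the elements of
$W$ vanishing to order at least $s-2$ at $t_l$ form a plane. We write
$\gamma_l\in\Ext^2W$ for its Pl\"ucker vector.

\begin{rmk}\label{rmk:deform}
Consider the versal deformation of $C_0$. Its base is smooth, and its
smooth fibers dominate $\mathcal M_{g_0}$. Near $L_0$, the locus
$W^r_{d_0}$ in the relative Picard scheme is cut out by $s(r+1)=g_0$
equations, whose vertical differential is dual to the Petri map. It is
therefore \'etale over the base. So $L_0$ extends over every small
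deformation of $C_0$, together with all sections of $L_0$ and of
$\omega L_0^{-1}$.
\end{rmk}

\begin{defn}\label{def:family}
Let $s\ge2$ and $\delta=p+\binom s2\le g_0$. Put $\eps_l=\eps$ for
$l\le\delta$ and $\eps_l=0$ for $l>\delta$. Let $C_\eps$ be the deformation
of $C_0$ whose total space has local ring
\[
  \C\{\eps\}+(u^2-\eps_l)\,\C\{u,\eps\},\qquad u=t-t_l,
\]
at the $l$-th cusp. For $\eps\ne0$, the first $\delta$ cusps become nodes
joining $t_l\pm\sqrt\eps$.
\end{defn}

The space $H^0(\omega_{C_\eps})$ has as a basis the forms
$d\lambda_l=du/(u^2-\eps_l)$, where
\[
  \lambda_l=-\sum_{m\ge0}\frac{\eps_l^m}{(2m+1)u^{2m+1}}
  \ \in\ \C(t)[[\eps]].
\]
Let $L_\eps$ be the extension of $L_0$. Extend the identifications of
Lemma~\ref{lem:cusp}(3) to the family, and let $x_\eps$ and $\kappa_\eps$
be the tautological sections of $V^\vee\otimes L_\eps$ and
$W\otimes\omega L_\eps^{-1}$. Write
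$x_\eps\otimes\kappa_\eps=\sum_lR_l(\eps)\,d\lambda_l$, with
$R_l(\eps)\in V^\vee\otimes W$.

\begin{defn}
Put $\pi_\eps=\pi(\infty)-\sum_lR_l(\eps)\lambda_l$, so that $\pi_0=\pi$.
For $\sigma\in\Ext^bU[[\eps]]$ let
\[
  \Theta_\sigma=(\Ext^b\pi_\eps)(\sigma)
  \ \in\ \Ext^bV^\vee\otimes\C(t)[[\eps]].
\]
\end{defn}

\subsection{Computations on the Special Families}

\begin{lemma}\label{lem:horizontal}
Let $m\ge1$, $b\ge2$ and $N\ge(m+1)b+m-2$. Then every global horizontal
section of $\sE_m$ is the image of an element of $\Ext^bU$.
\end{lemma}

In the next three lemmas we assume the hypotheses of
Theorem~\ref{thm:main}. We fix distinct finite points $q_1,\dots,q_\rho$
other than the $t_l$, and put $D=\sum q_i$.

\begin{lemma}\label{lem:poles}
Let $\Theta$ be a rational function on $\Proj^1$ with values in
$\Ext^bV^\vee$ such that $x\wedge d\Theta=0$. Suppose that it has at most
double poles at $t_1,\dots,t_\delta$, at most simple poles at the other
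$t_l$ and at the $q_i$, and no other poles. Then
$\Theta=(\Ext^b\pi)(\sigma)$ for some $\sigma\in\Ext^bU$. In particular,
all its poles are simple.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $\sigma\in\Ext^bU[[\eps]]$ have constant term $\sigma_0$. Then
$x_\eps\wedge d\Theta_\sigma=0$. The poles of $\Theta_\sigma$ lie at the
$t_l$, and are at most simple for $l>\delta$. For $l\le\delta$, its polar
part at $t_l$ is congruent modulo $\eps^3$ to
\[
  a_l(\eps)\,\lambda_l+\eps^2\beta_l(\sigma_0)\,u^{-2}
\]
for some $a_l\in\Ext^bV^\vee[[\eps]]$. Here
$\beta_l(\sigma_0)\in\Ext^bV^\vee$ is zero if and only if $\sigma_0$
vanishes on
\[
  \gamma_l\wedge\Ext^p\bigl((z-t_l)^{s+2}A_{N-s-2}\bigr)
  \ \subset\ \Ext^bA_N .
\]
\end{lemma}

\begin{lemma}\label{lem:span}
For general $W$ and a suitable numbering of the cusps,
\[
  \sum_{l=1}^\delta\gamma_l\otimes\Ext^p\bigl((z-t_l)^{s+2}A_{N-s-2}\bigr)
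  =\Ext^2W\otimes\Ext^pA_N .
\]
\end{lemma}

\subsection{Proofs of the Theorems}

We use the following form of Hermite reciprocity. Let $S$ be the
homogeneous coordinate ring of the space $\Proj^k$ of polynomials
$P\in A_k$, so that $P(t)\in S_1$ for each $t$. Send
$f_1\wedge\dots\wedge f_k$ to $\det(f_i(z_j))/\prod_{i<j}(z_i-z_j)$, and
express the result in the coefficients of $P=\prod(z-z_j)$. This gives
identifications
\begin{equation}\label{eq:hermite}
  \Ext^kA_N=S_e,\qquad
  \Ext^k\bigl((z-t)^mA_{N-m}\bigr)=P(t)^mS_{e-m},\qquad e=N+1-k .
\end{equation}
We also use, for a linear map $\phi\colon U\to V^\vee$ and
$v\otimes w\in V^\vee\otimes W$, the identity
\begin{equation}\label{eq:rankone}
  \Ext^k(\phi+v\otimes w)(\sigma)
  =(\Ext^k\phi)(\sigma)+v\wedge(\Ext^{k-1}\phi)(\iota_w\sigma),
\end{equation}
where $\iota_w$ denotes contraction.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
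By Lemma~\ref{lem:cusp}, $\pi$ has simple poles with residues of rank one.
So by \eqref{eq:rankone}, the function $(\Ext^b\pi)(\sigma)$ has at most
simple poles, and its differential is divisible by $x$. This gives a map
\[
  \Ext^bU\to Z_b(C_0,L_0),\qquad\sigma\mapsto d\,(\Ext^b\pi)(\sigma).
\]

The map is surjective. Indeed, an element of $Z_b$ is $d\Theta$ with
$\Theta=\sum a_l/(t-t_l)$, and $x\wedge d\Theta=0$ implies that $a_l$ is
divisible by $x(t_l)$. The vector $x(t)$ spans $V^\vee\cap O_{s+1}(t)$ for
every $t$, and it lies in $O_s(t)$ when $t=t_l$. Hence the image of
$\Theta$ in $\sE_s$ is regular and horizontal. Inequality \eqref{eq:farkas}
is the hypothesis of Lemma~\ref{lem:horizontal} for $m=s$, so this image
comes from some $\sigma\in\Ext^bU$. Thus $\Theta=(\Ext^b\pi)(\sigma)$.

The kernel is $\Ext^bV^\vee$. To see this, it suffices to show that
$\Ext^bU\to H^0(\sE_s)$ is injective. By \eqref{eq:hermite}, this means
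that the forms $P(t)^s$ generate $S$ in degree $e=N+1-b$. The powers
$P(t)^s$ for $b+1$ distinct values of $t$ generate $S$ in all degrees
greater than $(b+1)(s-1)$, and $e\ge sb+s-1$ is such a degree.

So $\dim Z_b=\binom{r+s+1}{b}-\binom{r+1}{b}$. The theorem follows from
Proposition~\ref{prop:dual} and Vandermonde's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses persist when $p$ is decreased. By
Proposition~\ref{prop:dual}, it is therefore enough to show that
$\dim Z_b(C,L)\le s\binom{r+1}{p+1}$ for the general pair.

\emph{Step 1: the curves $C_\eps$.} We claim that for small $\eps\ne0$,
\begin{equation}\label{eq:bound}
  \dim Z_b(C_\eps,L_\eps,D)\le s\binom{r+1}{p+1}.
\end{equation}
The space on the left is the kernel of a matrix with entries in
$\C\{\eps\}$. The kernel of that matrix over $\C\{\eps\}$ is a direct
summand, so it suffices to bound the dimension of its reduction modulo
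$\eps$. An element of it is $d\Theta$, where $x_\eps\wedge d\Theta=0$ and
\[
  \Theta=\sum_la_l(\eps)\lambda_l+\sum_i\frac{a_i'(\eps)}{t-q_i}.
\]

By Lemma~\ref{lem:poles}, there is $\sigma_0\in\Ext^bU$ with
$\Theta-\Theta_{\sigma_0}=\eps\Theta_1+O(\eps^2)$. By
Lemma~\ref{lem:local}, $x\wedge d\Theta_1=0$. Modulo $\eps^2$, the polar
part of $\Theta-\Theta_{\sigma_0}$ at $t_l$ has the form $a(\eps)\lambda_l$,
and necessarily $a(0)=0$. So $\Theta_1$ has at most simple poles. Applying
Lemma~\ref{lem:poles} again, we find $\sigma_1$ with
\[
  \Theta-\Theta_{\sigma_0+\eps\sigma_1}=\eps^2\Theta_2+O(\eps^3).
\]
Once more $x\wedge d\Theta_2=0$. For $l\le\delta$, the polar part of the
left side at $t_l$ is $a(\eps)\lambda_l-\eps^2\beta_l(\sigma_0)u^{-2}$
modulo $\eps^3$, where now $\eps^2$ divides $a$. Hence $\Theta_2$ has at
most a double pole at $t_l$, and the coefficient of $u^{-2}$ is
$-\beta_l(\sigma_0)$. Its other poles are at most simple. A third
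application of Lemma~\ref{lem:poles} gives
\[
  \beta_l(\sigma_0)=0\qquad\text{for all }l\le\delta .
\]

By Lemmas~\ref{lem:local} and \ref{lem:span}, $\sigma_0$ vanishes on
$\Ext^2W\wedge\Ext^pA_N$. That is, $\sigma_0\in U\wedge\Ext^{p+1}V^\vee$.
The reduction of $d\Theta$ is $d(\Ext^b\pi)(\sigma_0)$, which depends only
on the class of $\sigma_0$ in
\[
  (U\wedge\Ext^{p+1}V^\vee)/\Ext^bV^\vee\cong
  W^\vee\otimes\Ext^{p+1}V^\vee .
\]
This proves \eqref{eq:bound}.

\emph{Step 2: smoothing.} The spaces $\Omega(D)$ have constant dimension
$g_0+\rho$, so $\dim Z_b$ is upper semicontinuous in the family of
Remark~\ref{rmk:deform}. Thus \eqref{eq:bound} holds for a general pair
$(C_1,L_1)$ of genus $g_0$ and degree $d_0$, with $D$ a general divisor of
degree $\rho$. If $\rho=0$, we are done.

\emph{Step 3: elliptic tails.} In general $g=g_0+\rho$ and $d=d_0+\rho$.
Attach an elliptic curve $E_i$ to $C_1$ at each $q_i$. Consider the limit
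$\grd$ with aspects
\[
  D+\lvert L_1\rvert\ \text{ on }C_1,\qquad
  (d-r-1)q_i+\lvert B_i\rvert\ \text{ on }E_i,
\]
where $B_i$ is general of degree $r+1$. The vanishing sequences at $q_i$
are $(1,\dots,r+1)$ and $(d-r-1,\dots,d-1)$, so the series is refined.
Since $L_1$ is isolated in $W^r_{d_0}(C_1)$, the nearby limit series are
obtained by varying the $B_i$. They form a family of the expected dimension
$\rho$. By \cite[Theorem~3.4]{EH2}, every component of the space of refined
limit series over the versal deformation has dimension at least
$3g-3+\rho$. So our series lies on a component dominating $\Mg$, and it is
the limit of a one-parameter family of general pairs $(C,L)$.

In this family, the $C_1$-aspect of the canonical series is a subspace of
$H^0(\omega_{C_1}(2D))$. Its members have no residues, because the vanishing
cycles are null-homologous. The equation $x\wedge\eta=0$ passes to the limit
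on $C_1\setminus D$. Hence $Z_b(C,L)$ specializes to a subspace of
$Z_b(C_1,L_1,D)$ of the same dimension, and Step~2 finishes the proof.
\end{proof}

\begin{rmk}
The gap between Theorem~\ref{thm:main} and \eqref{eq:farkas} comes from
Lemmas~\ref{lem:poles} and \ref{lem:span}. In particular, to control double
poles we apply Lemma~\ref{lem:horizontal} with $m=s+1$ instead of $m=s$.
\end{rmk}

\section{Proofs of Lemmas}\label{sec:proofs}

We repeatedly use the fact that the Wronskian of $m$ functions with
distinct vanishing orders $a_1,\dots,a_m$ vanishes to order exactly
$\sum a_i-\binom m2$.

\begin{proof}[Proof of Lemma~\ref{lem:cusp}]
The Wronski map $W\mapsto[\Delta]$ is a morphism from a Grassmannian of
dimension $g_0$ to $\Proj A_{g_0}$, and it is linear in the Pl\"ucker
coordinates. It is therefore finite, surjective and generically \'etale.
So for general $W$ it is \'etale at $W$, and $\Delta$ has $g_0$ simple
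finite roots. This gives (1). It follows that $x$ and $\kappa$ are nowhere
vanishing sections of $V^\vee\otimes\oh(d_0)$ and
$W\otimes\oh(2g_0-2-d_0)$.

The transpose of $\pi(t)$ sends the class of $f$ to the unique
$f_t\in f+W$ vanishing to order at least $s$ at $t$. Differentiate the
identities $f_t^{(i)}(t)=0$, $i<s$, with respect to $t$. We find that
$\partial_tf_t\in W$ vanishes to order at least $s-1$ at $t$, and that its
$(s-1)$-st derivative there is $-f_t^{(s)}(t)=-x(t)(f)/\Delta(t)$. The
polynomial $\kappa(t)$ vanishes to order $s-1$ at $t$, with $(s-1)$-st
derivative $\Delta(t)$. Hence
$\partial_tf_t=-x(t)(f)\,\kappa(t)/\Delta(t)^2$, which proves (2).

The form $d\pi$ has no residues. So $x'(t_l)$ is proportional to $x(t_l)$,
and $\kappa'(t_l)$ to $\kappa(t_l)$. Both maps therefore descend to $C_0$.
The entries of $d\pi$ generate $\omega_{C_0}$, so the two maps define line
bundles $L_0$ and $\omega L_0^{-1}$.

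The map from $W$ to $(s-1)$-jets at $t_l$ has corank one. Its kernel is
spanned by $\kappa(t_l)$, and its cokernel is detected by $x(t_l)$. So the
derivative of $\Delta(t_l)$ along $\phi\in\operatorname{Hom}(W,V)$ is a
non-zero multiple of $x(t_l)(\phi\,\kappa(t_l))$. As the Wronski map is
\'etale at $W$, the tensors $x(t_l)\otimes\kappa(t_l)$ form a basis of
$V^\vee\otimes W$. Equivalently, $V\otimes W^\vee\to H^0(\omega_{C_0})$ is
an isomorphism.

Finally, an $(r+2)$-dimensional space of sections of $L_0$ would have
ramification at least $r+1$ at each $t_l$. The Pl\"ucker formula would then
give $(r+1)g_0\le(r+2)(d_0-r-1)$, that is, $s(r+1)^2\le(r+2)(sr-1)$, which
is false. So $H^0(L_0)=V$, and $h^1(L_0)=s$ by Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:horizontal}]
Use \eqref{eq:hermite} with $k=b$. By \eqref{eq:split}, a global section of
$\sE_m$ is an element $\Theta(t)\in S_{e-m}^\vee\otimes A_{mb}$, whose value
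on $P(t)^mF$ is $\Theta(t)(F)$. The section defined by
$\sigma\in S_e^\vee$ is $F\mapsto\sigma(P(t)^mF)$. For $F\in S_{e-m-1}$,
the value of $\nabla\Theta$ on $P(t)^{m+1}F$ is
\[
  \frac{d}{dt}\bigl[\Theta(t)(P(t)F)\bigr]-(m+1)\Theta(t)(P'(t)F)
  =\Theta'(t)(P(t)F)-m\,\Theta(t)(P'(t)F).
\]
We must show that the resulting complex
\begin{equation}\label{eq:complex}
  S_e^\vee\to S_{e-m}^\vee\otimes A\to S_{e-m-1}^\vee\otimes B,
  \qquad A=A_{mb},\quad B=A_{(m+1)b-2},
\end{equation}
is exact in the middle.

On $\Proj^b$, consider the sequence
\[
  0\to\oh(-m-1)\xrightarrow{\ P^m\ }A\otimes\oh(-1)
  \xrightarrow{\ Q\mapsto PQ'-mP'Q\ }B\otimes\oh\to T\to0,
\]
where $T$ is defined as the cokernel. For $P\ne0$, the equation
$PQ'=mP'Q$ says that $Q/P^m$ is constant. So the sequence is exact on every
fiber, and $T$ is a vector bundle of rank $b-1=p+1$ with determinant
$\oh(m(b-1))$. Twisting the first three terms by $\oh(m-e-b)$ and taking
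$H^b$ gives \eqref{eq:complex}. The middle homology of \eqref{eq:complex}
is therefore a quotient of $H^{b-1}(T(m-e-b))$. This group is Serre dual to
\[
  H^1\bigl(T^\vee(e-m-1)\bigr)=H^1\bigl(\Ext^pT\otimes\oh(n)\bigr),
  \qquad n=e-1-mb .
\]
The hypothesis on $N$ says that $n\ge m-2$.

Let $R=(A\otimes\oh(-1))/\oh(-m-1)$. The bundle $\Ext^pT$ has a resolution
whose $i$-th term is $\Sym^iR\otimes\Ext^{p-i}B$, for $0\le i\le p$. So it
suffices to show that $H^{i+1}(\Sym^iR\otimes\oh(n))=0$ for these $i$. We
use the sequence
\[
  0\to\Sym^{i-1}A\otimes\oh(n-i-m)\to\Sym^iA\otimes\oh(n-i)
  \to\Sym^iR\otimes\oh(n)\to0 .
\]
We have $H^{i+1}(\oh(n-i))=0$, because $0<i+1<b$. Likewise
$H^{i+2}(\oh(n-i-m))=0$ for $i<p$. For $i=p$ the latter group is
$H^b(\oh(n-p-m))$, which vanishes because $n-p-m\ge-b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poles}]
Let $\overline\Theta$ be the image of $\Theta$ in $\sE_s$. It is
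horizontal, since $d\Theta$ is divisible by $x\in O_{s+1}$. Its image in
$\sE_{s+1}$ is then horizontal as well. We examine the poles of both.

Near $t_l$, rescale $x$ so that $x=x_l+O(u^2)$, and write
$\Theta=a_2u^{-2}+a_1u^{-1}+\cdots$. The equation $x\wedge d\Theta=0$ shows
that $a_2$ and $a_1$ are divisible by $x_l$. The constant vector $x_l$
vanishes at $u=0$ as a section of $U/O_s$, and vanishes to order at least
two as a section of $U/O_{s+1}$. So $\overline\Theta$ has at most a simple
pole at $t_l$ if $l\le\delta$, and is regular there if $l>\delta$. In both
cases its image in $\sE_{s+1}$ is regular at $t_l$. At $q_i$, the residue of
$\Theta$ is divisible by $x(q_i)\in O_{s+1}(q_i)$, so the image in
$\sE_{s+1}$ is again regular.

Since $r+1\ge(s+2)b$, Lemma~\ref{lem:horizontal} applies with $m=s+1$. It
gives $\sigma\in\Ext^bU$ such that $\overline\Theta-\sigma$ maps to zero in
$\sE_{s+1}$. Hence $\overline\Theta-\sigma=\nu^{(s)}\wedge\theta$ for a
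rational section $\theta$ of $\Ext^{b-1}(U/O_{s+1})$. Horizontality now
reads $\nu^{(s+1)}\wedge\theta=0$. So $\overline\Theta-\sigma$ is a rational
section of the subbundle
\[
  \det(O_{s+2}/O_s)\otimes\Ext^p(U/O_{s+2})\ \subset\ \sE_s ,
\]
with at most $\delta+\rho$ poles, all simple. By \eqref{eq:split}, this
subbundle is a direct sum of line bundles of degree
\[
  s(r+1)-(s+2)(r-1)+(s+2)p=(s+2)p+2s+2-2r .
\]
We have $\delta\le p+c$, $\rho\le r-p-2$ and $(s+2)p\le r+1-(s+2)c$.
Therefore
\[
  \delta+\rho+(s+2)p+2s+2-2r\ \le\ 2s+1-(s+1)c\ <\ 0 .
\]
It follows that $\overline\Theta=\sigma$, that is,
$\Theta=(\Ext^b\pi)(\sigma)$. This function has only simple poles, by
\eqref{eq:rankone}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Since $d\pi_\eps=-x_\eps\otimes\kappa_\eps$, identity \eqref{eq:rankone}
shows that $d\Theta_\sigma$ is divisible by $x_\eps$.

Near the $l$-th singular point, trivialize $L_\eps$ on the total space, and
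trivialize $\omega$ by $d\lambda_l$. By Definition~\ref{def:family},
\[
  x_\eps=x_l+(u^2-\eps_l)\xi,\qquad
  \kappa_\eps=\kappa_l+(u^2-\eps_l)\zeta,
\]
where $x_l,\kappa_l$ depend only on $\eps$, and $\xi,\zeta$ are power series
in $u$ and $\eps$. Thus
$\pi_\eps=\pi^\circ-\lambda_l\,x_l\otimes\kappa_l$, where $\pi^\circ$ is
regular at $u=0$ and
\[
  \partial_u\pi^\circ
  =-x_l\otimes\zeta-\xi\otimes\kappa_l-(u^2-\eps_l)\,\xi\otimes\zeta .
\]
By \eqref{eq:rankone},
\[
  \Theta_\sigma=(\Ext^b\pi^\circ)(\sigma)-\lambda_lG,\qquad
  G=x_l\wedge(\Ext^{b-1}\pi^\circ)(\iota_{\kappa_l}\sigma).
\]
If $l>\delta$, then $\lambda_l=-1/u$ and the pole is at most simple.

Let $l\le\delta$. The first two terms of $\partial_u\pi^\circ$ do not
contribute to $\partial_uG$, because $x_l\wedge x_l=0$ and
$\iota_{\kappa_l}^2=0$. Hence
\[
  \partial_uG=-(u^2-\eps)H,\qquad
  H=x_l\wedge\xi\wedge(\Ext^p\pi^\circ)(\iota_\zeta\iota_{\kappa_l}\sigma).
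\]
Writing $H=\sum_aH_a(\eps)u^a$, we get
\[
  -\lambda_l\,(G-G|_{u=0})
  =-\sum_{a,m\ge0}H_a(\eps)
  \Bigl(\frac{u^{a+3}}{a+3}-\frac{\eps\,u^{a+1}}{a+1}\Bigr)
  \frac{\eps^m}{(2m+1)u^{2m+1}} .
\]
Modulo $\eps^3$, the polar part of this expression is the sum of a multiple
of $\eps^2u^{-1}\equiv-\eps^2\lambda_l$ and the term
\[
  -\Bigl(\frac1{15}-\frac19\Bigr)H_0(0)\,\eps^2u^{-2}.
\]
So the polar part of $\Theta_\sigma$ has the stated form, with
$\beta_l(\sigma_0)=\frac2{45}H_0(0)$.

It remains to decide when $H_0(0)$ vanishes. Set $\eps=0$. Choose a basis
$f_0,\dots,f_N$ of $A_N$ such that $f_a$ has order $a$ at $t_l$, and such
that the $f_a$ with $a\in I=\{0,\dots,s-2,s\}$ span $W$. Let
$F=(z-t_l)^{s+2}A_{N-s-2}$. We make three observations.
\begin{enumerate}
\item For $a\notin I$, the function $x(t)(f_a)$ has order $a-s+1$. These
orders are $0,2,3,\dots$. So $x_l$ and $\xi(0)$ are independent, and their
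common kernel in $V$ is the image of $F$.
\item For $a\in I$, the coefficient of $f_a$ in $\kappa(t)$ has order
$s-a$. So $\kappa_l\wedge\zeta(0)$ is a non-zero multiple of
$f_s\wedge f_{s-2}$, and hence of $\gamma_l$.
\item For $f\in F$, the transpose of $\pi(t)$ sends the class of $f$ to
$f-\sum_{a\in I}c_a(t)f_a$. By Cramer's rule, $c_a$ has order at least
$s+2-a>0$. Since $x_l(f)=0$, the transpose of $\pi^\circ(0)$ sends the
class of $f$ to $f$.
\end{enumerate}
Together they show that $H_0(0)=0$ exactly when $\sigma_0$ vanishes on
$\gamma_l\wedge\Ext^pF$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Put $v=\binom s2$, so that $\delta=p+v$. By hypothesis
$N+1\ge(s+2)\delta$; in particular $\delta\le g_0$.

Let $Y$ be the variety of tuples $(w_1,\dots,w_s;t_1,\dots,t_\delta)$ for
which the $t_l$ are distinct and the span $W$ of the $w_a$ has vanishing
sequence $(0,\dots,s-2,s)$ at each $t_l$. The $s$-jets of a polynomial in
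$A_N$ at $\delta$ distinct points can be prescribed arbitrarily. So $Y$ is
irreducible, and on $Y$ the planes $\gamma_l\in\operatorname{Gr}(2,\C^s)$
take arbitrary independent values. Hence, on a dense open subset of $Y$,
any $v$ of the $\gamma_l$ form a basis of $\Ext^2W$. The open subset of $Y$
on which $W$ is general in the sense of Lemma~\ref{lem:cusp} is also
non-empty. Choose a point in both subsets.

If $p=0$, we are done. Otherwise use \eqref{eq:hermite} with $k=p$. We must
show that the map
\[
  \oh_{\Proj^p}(-s-2)^{\oplus\delta}\to\Ext^2W\otimes\oh_{\Proj^p}
\]
with columns $P(t_l)^{s+2}\gamma_l$ is surjective on global sections after
twisting by $\oh(e)$, where $e=N+1-p$. A non-zero $P\in A_p$ vanishes at no
more than $p$ of the $t_l$. So at least $v$ columns are non-zero at each
point, and the map of sheaves is surjective.

Its Buchsbaum--Rim complex \cite[Section~A2.6]{E} is therefore exact. This
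complex resolves the kernel by bundles $\mathcal F_1,\dots,\mathcal F_p$,
where $\mathcal F_i$ is a direct sum of copies of $\oh(-(s+2)(v+i))$. It
suffices to check that $H^i(\mathcal F_i(e))=0$ for $1\le i\le p$. This is
automatic for $i<p$. For $i=p$ it holds because $e-(s+2)\delta\ge-p$.
\end{proof}

\end{document}
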